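\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\gp}{\gamma^{[p]}}
\newcommand{\ot}{\otimes}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sset}{\mathrm{sSet}_*}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\title[Commutator words and the unstable Adams spectral sequence]
{Commutator words and decompositions of the unstable Adams spectral
sequence for suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pavutnitskiy and Wu that a natural
coalgebra decomposition of the tensor algebra splits the lower $p$-central
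series tower of Milnor's construction, together with its spectral sequence.
A natural coalgebra map is lifted to the tower by one explicit product of
commutators, and the resulting splitting is an isomorphism of towers.
\end{abstract}

\maketitle

\section{Introduction}

At a prime $p$ the functor $\Omega\Sigma$ can be studied by filtering it or
by splitting it. The filtration lives on Milnor's free simplicial group
$F[X]$. The quotients of $F[X]$ by its lower $p$-central series form a tower
of fibrations $\Gamma_p(X)$, whose spectral sequence is the unstable Adams
spectral sequence of $\Sigma X$ \cite{six,Rector}. The splittings are due to
Selick and Wu \cite{SW}. They come from decompositions
\begin{equation}\label{dec}
T(V)\cong A(V)\ot B(V)
\end{equation}
of the tensor algebra as a coalgebra, natural in the vector space $V$ over
$\kk=\Z/p$.

Pavutnitskiy and Wu \cite[Theorem 4.6]{PW} proved that the two approaches are
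compatible. For every decomposition (\ref{dec}) there is a functorial weak
equivalence $\Gamma_p\simeq\cA\times\cB$, where $\cA$ and $\cB$ are towers of
fibrations whose fibers are the primitive elements of $A$ and $B$. Our purpose
is to give a simpler proof of this theorem. We obtain it in a slightly sharper
form (Theorem \ref{main}): for any pointed simplicial set $X$, the towers
$\cA$ and $\cB$ are subtowers of $\Gamma_p$, and the multiplication
$\cA\times\cB\to\Gamma_p$ is an isomorphism.

Let us recall how the proof in \cite{PW} goes. Its main task is to lift a
natural coalgebra map $f\colon T\to T$ to a self-map of $\Gamma_p$. The
James--Hopf maps are extended from free monoids to free groups by Hall's
collection process, and a computation with Fox derivatives shows that the
extensions respect a weighted lower central series. Then $f$ is factored into
an infinite convolution product of maps made of James--Hopf maps, permutations
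and brackets, and the factors are lifted one by one. The towers $\cA$ and
$\cB$ are obtained as mapping telescopes.

Two observations let us omit these steps. First, the groups in $\Gamma_p$ have
finite exponent, so all their elements are represented by positive words, and
nothing has to be defined on inverses. Second, on positive words the lift has
a closed formula:
\begin{equation}\label{formula}
x_1\cdots x_m\ \longmapsto\ \prod
[x_{i_1},x_{i_2},\dots,x_{i_k}]^{e(i_1,\dots,i_k)}.
\end{equation}
The product runs, in lexicographic order, over the sequences of distinct
indices whose first term is the largest. The exponent is the coefficient of
$t_{i_1}\cdots t_{i_k}$ in $f((1+t_1)\cdots(1+t_m))$. Under the Magnus
embedding, (\ref{formula}) is the restriction of a linear map with leading
term $f$. This shows at once that it is well defined on the tower and that it
acts as $f$ on the fibers. The only substantial result we quote in the proof
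is the classical description of the lower $p$-central series of a free group
(Theorem \ref{classical}), which is already needed to identify the fibers of
$\Gamma_p$.

Several of the ideas are borrowed. Computing Magnus expansions modulo
monomials with a repeated letter, using commutators with one distinguished
letter, goes back to Milnor's work on link homotopy \cite{Milnor}; see also
\cite{Darne}. The shuffle relations are those of Chen, Fox and Lyndon
\cite{CFL}. Families of words compatible with deletion of letters were
introduced by Cohen \cite{Cohen}, and their relation to natural coalgebra maps
was established by Selick and Wu \cite{SW} and by Grbi\'c and Wu \cite{GW}.
Theorem \ref{words} should be read as an explicit form of that relation. From
\cite{PW} we keep the plan of lifting an idempotent and iterating the lift,
and the use of a linear map to control the filtration. Our contribution is the
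direct construction of the lift from (\ref{formula}) and the strict splitting
that it gives.

Section 2 introduces the words (\ref{formula}) and computes their Magnus
expansions. In Section 3 they are turned into self-maps of the tower (Theorem
\ref{real}). Section 4 contains the decomposition of the tower (Theorem
\ref{main}) and its consequences for the spectral sequence (Corollaries
\ref{ss} and \ref{acc}).

\section{Commutator words for a natural coalgebra map}

The tensor algebra $T(V)=\bigoplus_{d\ge0}V^{\ot d}$ carries the
multiplicative coproduct $\psi$ for which $V$ is primitive. We write $P_nT$
for the primitive elements of degree $n$, and
$\hat T(V)=\prod_{d\ge 0}V^{\ot d}$. Group commutators
$[g,h]=g^{-1}h^{-1}gh$ and Lie brackets are iterated from the left.

In this section $f\colon T\to T$ is a natural coalgebra map and
$t_1,t_2,\dots$ are noncommuting variables. Taking $V=0$ gives $f(1)=1$. By
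naturality the polynomial $f(t_1\cdots t_d)$ is additive in each variable.
Substituting $t_i+t_i'$ for $t_i$ and comparing coefficients, we see that each
of its monomials contains each $t_i$ exactly once. So, as is well known, $f$
acts on $V^{\ot d}$ as a linear combination of permutations of the factors.

We work in the power series ring
$\kk\langle\langle t_1,\dots,t_m\rangle\rangle$ and denote by $\co su$ the
coefficient of a monomial $u$ in a series $s$. A monomial is \emph{simple} if
no letter occurs in it twice. A nonempty simple monomial is \emph{regular} if
its first letter has the largest index. We write $s\equiv s'$ if $s$ and $s'$
have the same coefficients at all simple monomials. This is congruence modulo
a two-sided ideal.

\begin{defin}\label{def}
For a regular monomial $u=t_{i_1}\cdots t_{i_k}$ let $c_u$ be the group
commutator $[1+t_{i_1},\dots,1+t_{i_k}]$, with $c_{t_i}=1+t_i$. For $m\ge0$
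put
\[
a_m=f\bigl((1+t_1)\cdots(1+t_m)\bigr),\qquad
w_m=\prod_u c_u^{\co{a_m}{u}}.
\]
The product runs over the regular monomials in $t_1,\dots,t_m$ in
lexicographic order, so that the indices of their first letters do not
decrease. The exponents are taken in $\{0,\dots,p-1\}$.
\end{defin}

Thus $w_m$ is a finite group word in $1+t_1,\dots,1+t_m$. For example,
$f=\mathrm{id}$ gives $w_m=(1+t_1)\cdots(1+t_m)$.

\begin{lem}\label{shuffle}
Let $s$ be $a_m$ or $w_m$, and let $u,v$ be monomials such that $uv$ is
simple. Then $\co su\co sv=\sum_z\co sz$, where $z$ runs over the shuffles of
$u$ and $v$.
\end{lem}

\begin{proof}
The two sides are the coefficients of $u\ot v$ in $s\ot s$ and in $\psi(s)$.
So the claim is that $\psi(s)=s\ot s$ modulo the closed ideal $N$ spanned by
the $u\ot v$ with $uv$ not simple. This holds for $s=1+t_i$, because
$t_i\ot t_i\in N$. Both sides are multiplicative in $s$, so it holds on the
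whole group generated by the $1+t_i$. That group contains $w_m$ and
$g=(1+t_1)\cdots(1+t_m)$. Finally $\psi f=(f\ot f)\psi$ and $f\ot f$ preserves
$N$, so the claim passes from $g$ to $a_m=f(g)$.
\end{proof}

\begin{thm}\label{words}
For every $m\ge0$ we have $w_m\equiv a_m$.
\end{thm}

\begin{proof}
We first compare coefficients at regular monomials. If all monomials of a
series $b$ have a letter in common, then $(1+b)^e\equiv1+eb$ for all integers
$e$, and
\[
[1+b,1+t_i]\equiv(1-b)(1-t_i)(1+b)(1+t_i)\equiv1+bt_i-t_ib.
\]
By induction $c_u\equiv1+\ell_u$, where $\ell_u$ is the iterated Lie bracket
of the letters of $u$. Hence
\[
w_m\equiv\prod_u\bigl(1+\co{a_m}{u}\,\ell_u\bigr).
\]
A nonconstant term of the expanded product is a multiple of $z_1\cdots z_k$,
where $z_i$ is a monomial of $\ell_{u_i}$ and $u_1<\dots<u_k$. Suppose that
$z_1\cdots z_k$ is regular. Its largest letter is its first letter, so it
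occurs in $z_1$. By the order of the factors it also occurs in $z_k$. No
letter is repeated, so $k=1$. The only monomial of $\ell_u$ that begins with
the first letter of $u$ is $u$ itself, with coefficient $1$. Therefore
$\co{w_m}{u}=\co{a_m}{u}$ for all regular $u$.

Both series have constant term $1$. Write any nonempty simple monomial as
$ut_jv$, where $t_j$ is its largest letter, and argue by induction, first on
its length and then on the length of $u$. If $u$ is empty, the monomial is
regular. Otherwise apply Lemma \ref{shuffle} to $u$ and $t_jv$. These two
monomials are shorter than $ut_jv$, and in each of their shuffles other than
$ut_jv$ the letter $t_j$ stands further to the left. So $w_m$ and $a_m$ agree
at all the other monomials in the relation, and hence at $ut_jv$.
\end{proof}

Let $r_m(t_1,\dots,t_m)$ be the sum of those terms of $w_m$ in which all $m$
letters occur. In particular $r_0=1$.

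\begin{cor}\label{expansion}
For every $m\ge0$,
\begin{align}
r_m&=f(t_1\cdots t_m)+(\text{terms of degree}>m),\label{lead}\\
w_m&=\sum_{k\ge0}\ \sum_{1\le i_1<\dots<i_k\le m}
r_k(t_{i_1},\dots,t_{i_k}).\label{sum}
\end{align}
\end{cor}

\begin{proof}
A monomial containing all $m$ letters is either simple of degree $m$ or has
degree greater than $m$. So (\ref{lead}) follows from Theorem \ref{words}.

Now set all letters except $t_{i_1},\dots,t_{i_k}$ equal to zero. By
naturality $a_m$ becomes $a_k(t_{i_1},\dots,t_{i_k})$. The commutators $c_u$
that involve a deleted letter become $1$, and the others keep their order.
Hence $w_m$ becomes $w_k(t_{i_1},\dots,t_{i_k})$. The terms of $w_m$ whose set
of letters is exactly $\{t_{i_1},\dots,t_{i_k}\}$ therefore add up to
$r_k(t_{i_1},\dots,t_{i_k})$, which proves (\ref{sum}).
\end{proof}

\section{Realization on the lower $p$-central series tower}

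Let $X$ be a pointed set. Denote by $F[X]$ the free group on $X$ with the
relation $*=1$, and by $V=\bar\kk[X]$ the vector space on $X$ with the
relation $*=0$. The subgroup $\gp_n\subset F[X]$ is generated by the elements
$[g_1,\dots,g_i]^{p^j}$ with $ip^j\ge n$. The Magnus embedding
$\mu\colon F[X]\to\hat T(V)$ is the multiplicative map with $\mu(x)=1+x$. We
use the following classical theorem; see \cite{Zass,Lazard,Quillen}, and
\cite{MM} for the primitive elements.

\begin{thm}[Zassenhaus, Lazard]\label{classical}
Let $n\ge1$. An element $g\in F[X]$ lies in $\gp_n$ if and only if $\mu(g)-1$
has no terms of degree less than $n$. The components of degree $n$ of these
series $\mu(g)$ form the restricted Lie power $\Lie^n_{res}(V)=P_nT(V)$.
\end{thm}

For $n\ge0$ put
\[
G_n=F[X]/\gp_{n+1},\qquad R_n=T(V)\Big/\bigoplus_{d>n}V^{\ot d}.
\]
The groups $G_n$ form the tower $\Gamma_p$. Theorem \ref{classical} identifies
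$G_n$ with the group of units of $R_n$ generated by the elements $1+x$, and
gives it the following two properties.
\begin{enumerate}[\upshape(a)]
\item $G_n$ is the set of all products $(1+x_1)\cdots(1+x_m)$ with $m\ge0$ and
$x_i\in X$. Indeed, if $q>n$ is a power of $p$, then $(1+x)^q=1+x^q=1$ in
$R_n$, so inverses are not needed.
\item For $n\ge1$, the fiber of the surjection $G_n\to G_{n-1}$ through $g$ is
$g(1+P_nT)=g+P_nT$.
\end{enumerate}

\begin{thm}\label{real}
For every natural coalgebra map $f\colon T\to T$ there are linear maps
$\varphi_n\colon R_n\to R_n$, natural in $X$ and commuting with the
projections $R_n\to R_{n-1}$, such that
\begin{enumerate}[\upshape(i)]
\item $\varphi_n(z)=f(z)+(\text{terms of degree}>d)$ for $z\in V^{\ot d}$,
$d\le n$;
\item $\varphi_n(1)=1$ and $\varphi_n(G_n)\subset G_n$.
\end{enumerate}
If $f$ is idempotent, the maps $\varphi_n$ can be chosen idempotent.
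\end{thm}

\begin{proof}
Define $\varphi_n$ on the basis of monomials by
\[
\varphi_n(x_1\cdots x_d)=r_d(x_1,\dots,x_d).
\]
This equality then holds in $R_n$ for all $d\ge0$ and all
$x_1,\dots,x_d\in X$, since both sides vanish if $d>n$ or if some $x_i$ is the
base point. So the maps $\varphi_n$ are natural in $X$ and commute with the
projections. Property (i) is (\ref{lead}), and $\varphi_n(1)=r_0=1$. By
(\ref{sum}),
\[
\varphi_n\bigl((1+x_1)\cdots(1+x_m)\bigr)
=\sum_{k\ge0}\ \sum_{i_1<\dots<i_k}r_k(x_{i_1},\dots,x_{i_k})
=w_m(x_1,\dots,x_m).
\]
The right side is a group word in the $1+x_i$, so it lies in $G_n$. Together
with (a) this proves (ii).

Suppose that $f^2=f$, and let $q>n$ be a power of $p$. By (i) the map
$\varphi_n^2-\varphi_n$ raises the degree filtration. Since the characteristic
is $p$,
\[
\varphi_n^{2q}-\varphi_n^{q}=(\varphi_n^2-\varphi_n)^q=0.
\]
Thus $\varphi_n^q$ is idempotent. In particular it does not change when $q$ is
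replaced by a larger power of $p$, so these idempotents commute with the
projections. They are natural in $X$ and satisfy (i) and (ii), and we take
them in place of the $\varphi_n$.
\end{proof}

\begin{rem}
Although we shall not need it, the count of letters used for (\ref{lead}) also
explains the weighted estimate of \cite[Theorem 3.8]{PW}. Let
$h\colon F[X]\to F[X^{\wedge k}]$ be any map of sets natural in $X$, and
extend $\mu h$ linearly to the group ring. The $n$-th power of the
augmentation ideal is spanned by the products
$(x_1^{\pm1}-1)\cdots(x_d^{\pm1}-1)$ with $d\ge n$. If the $x_i$ are distinct,
such a product is killed by each substitution $x_i\mapsto*$, and hence so is
its image. Every monomial of the image therefore involves all the $x_i$ and
has degree at least $n/k$. By naturality this bound holds for arbitrary $x_i$.
So $h$ maps each coset of $\gp_n$ into a coset of $\gp_{\lceil n/k\rceil}$.
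The same argument over $\Z$ applies to the ordinary lower central series.
\end{rem}

\section{Functorial decomposition of the tower and its spectral sequence}

Fix a natural coalgebra decomposition (\ref{dec}) and identify $T$ with
$A\ot B$. The counits give coalgebra projections $\pi_A\colon T\to A$ and
$\pi_B\colon T\to B$ with $(\pi_A\ot\pi_B)\psi=\mathrm{id}$. Applying this
identity to $1$ gives $1=1_A\ot1_B$, where $1_A=\pi_A(1)$ and $1_B=\pi_B(1)$
are group-like. So
\[
e_A(z)=\pi_A(z)\ot1_B,\qquad e_B(z)=1_A\ot\pi_B(z)
\]
are natural idempotent coalgebra maps $T\to T$, whose images we identify with
$A$ and $B$. Applying the same identity to a primitive element $z$ gives
$z=e_A(z)+e_B(z)$. Since $e_A$ and $e_B$ preserve degrees, they restrict to
the projections of a direct sum decomposition
\begin{equation}\label{prim}
P_nT=P_nA\oplus P_nB,
\end{equation}
where $P_nA$ and $P_nB$ are the primitive elements of degree $n$ in $A$ and
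$B$.

As in \cite{PW}, functors and natural transformations on pointed sets are
extended to the category $\sset$ of pointed simplicial sets levelwise.

\begin{thm}\label{main}
For every natural coalgebra decomposition $T\cong A\ot B$ there are subtowers
$\cA,\cB\subset\Gamma_p$, functorial in $X\in\sset$, with the following
properties.
\begin{enumerate}[\upshape(i)]
\item The maps $\cA_n\to\cA_{n-1}$ and $\cB_n\to\cB_{n-1}$ are surjective Kan
fibrations, with fibers $P_nA(\bar\kk[X])$ and $P_nB(\bar\kk[X])$.
\item The multiplication $\cA\times\cB\to\Gamma_p$ is an isomorphism of towers
of pointed simplicial sets. On the fibers it is the isomorphism
\textup{(\ref{prim})}.
\end{enumerate}
\end{thm}

\begin{proof}
First let $X$ be a pointed set. Let $\alpha_n$ and $\beta_n$ be the
idempotents which Theorem \ref{real} gives for $e_A$ and $e_B$, and put
\[
\cA_n=\alpha_n(G_n)=\{g\in G_n\mid\alpha_n(g)=g\},\qquad\cB_n=\beta_n(G_n).
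\]
The map $\cA_n\to\cA_{n-1}$ is a retract of $G_n\to G_{n-1}$, so it is
surjective. For $a\in\cA_n$ and $y\in P_nT$, Theorem \ref{real}(i) gives
$\alpha_n(a+y)=a+e_A(y)$. Hence, by (b), the fiber of $\cA_n\to\cA_{n-1}$
through $a$ is $a+P_nA$. In the same way $\cB_n\to\cB_{n-1}$ is surjective,
and its fiber through $b$ is $b+P_nB$.

The elements $a$ and $b$ have constant term $1$, so for $n\ge1$ we have in
$R_n$
\[
(a+y)(b+z)=ab+y+z,\qquad y\in P_nA,\quad z\in P_nB.
\]
By (\ref{prim}) and (b), multiplication therefore maps every fiber of
$\cA_n\times\cB_n\to\cA_{n-1}\times\cB_{n-1}$ bijectively onto the
corresponding fiber of $G_n\to G_{n-1}$. Since $\cA_0=\cB_0=G_0=\{1\}$,
induction on $n$ shows that $\cA_n\times\cB_n\to G_n$ is a bijection.

All of this is natural in $X$, so it applies levelwise to any $X\in\sset$.
Then $G_n\to G_{n-1}$ is a surjection of simplicial groups, and hence a Kan
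fibration. Its retracts $\cA_n\to\cA_{n-1}$ and $\cB_n\to\cB_{n-1}$ are Kan
fibrations too.
\end{proof}

\begin{rem}
In the limit we get a natural isomorphism of simplicial sets
$\varprojlim\cA_n\times\varprojlim\cB_n\cong\varprojlim F[X]/\gp_n$, which is
a strict form of the simplicial Selick--Wu decomposition of \cite{PW}.
\end{rem}

We index the spectral sequence of $\Gamma_p$ so that
$E^1_{n,i}=\pi_i\Lie^n_{res}(\bar\kk[X])$ and
$d^r\colon E^r_{n,i}\to E^r_{n+r,i-1}$.

\begin{cor}[{\cite[Corollary 4.7]{PW}}]\label{ss}
A natural coalgebra decomposition $T\cong A\ot B$ gives a splitting of
spectral sequences $E^r=E^r(\cA)\oplus E^r(\cB)$, functorial in $X\in\sset$,
with
\[
E^1_{n,i}(\cA)=\pi_iP_nA(\bar\kk[X]),\qquad
E^1_{n,i}(\cB)=\pi_iP_nB(\bar\kk[X]).
\]
\end{cor}

\begin{proof}
The homotopy exact sequence of a product of two fibrations is the product of
their exact sequences. So the cycles, boundaries and differentials of
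$\cA\times\cB$ are the products of those of $\cA$ and $\cB$. Now apply Theorem
\ref{main}.
\end{proof}

For the last statement we need, as does \cite{PW}, a property of the minimal
decomposition $T\cong A^{min}\ot B^{max}$ of Selick and Wu. The factor
$B^{max}(V)$ is a sub Hopf algebra of $T(V)$ which contains the Lie power
$\Lie^n(V)$ whenever $n$ is not a power of $p$; see \cite{SW}, and also
\cite[Theorem 1.1 and the paragraph after it]{LLW}.

\begin{cor}[{\cite[Corollary 4.8]{PW}}]\label{acc}
The summand $E^r_{n,i}(\cA^{min})$ vanishes unless $n=p^k$ for some $k\ge0$.
\end{cor}

\begin{proof}
The space $P_nT=\Lie^n_{res}$ is spanned by the $p^j$-th powers of elements of
$\Lie^m$, where $mp^j=n$. If $n$ is not a power of $p$, then no such $m$ is a
power of $p$, so $P_nT\subset B^{max}$. By (\ref{prim}), $P_nA^{min}=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{six} A. K. Bousfield, E. B. Curtis, D. M. Kan, D. G. Quillen,
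D. L. Rector, J. W. Schlesinger, \emph{The mod-$p$ lower central series and
the Adams spectral sequence}, Topology 5 (1966), 331--342.

\bibitem{CFL} K. T. Chen, R. H. Fox, R. C. Lyndon, \emph{Free differential
calculus IV. The quotient groups of the lower central series}, Ann. of Math.
68 (1958), 81--95.

\bibitem{Cohen} F. R. Cohen, \emph{On combinatorial group theory in homotopy},
Contemp. Math. 188 (1995), 57--63.

\bibitem{Darne} J. Darn\'e, \emph{Milnor invariants of braids and welded
braids up to homotopy}, arXiv:1904.10677.

\bibitem{GW} J. Grbi\'c, J. Wu, \emph{Natural transformations of tensor
algebras and representations of combinatorial groups}, Algebr. Geom. Topol. 6
(2006), 2189--2228.

\bibitem{Lazard} M. Lazard, \emph{Sur les groupes nilpotents et les anneaux de
Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

\bibitem{LLW} J. Li, F. Lei, J. Wu, \emph{Module structure on Lie powers and
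natural coalgebra-split sub Hopf algebras of tensor algebras},
arXiv:1002.0434.

\bibitem{Milnor} J. Milnor, \emph{Link groups}, Ann. of Math. 59 (1954),
177--195.

\bibitem{MM} J. W. Milnor, J. C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{PW} F. Pavutnitskiy, J. Wu, \emph{A simplicial James--Hopf map and
decompositions of the unstable Adams spectral sequence for suspensions},
Algebr. Geom. Topol. 19 (2019), 77--108. Statement numbers refer to the March
2017 version, arXiv:1703.03960.

\bibitem{Quillen} D. G. Quillen, \emph{On the associated graded ring of a
group ring}, J. Algebra 10 (1968), 411--418.

\bibitem{Rector} D. L. Rector, \emph{An unstable Adams spectral sequence},
Topology 5 (1966), 343--346.

\bibitem{SW} P. Selick, J. Wu, \emph{On natural coalgebra decompositions of
tensor algebras and loop suspensions}, Mem. Amer. Math. Soc. 148 (2000),
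no.~701.

\bibitem{Zass} H. Zassenhaus, \emph{Ein Verfahren, jeder endlichen $p$-Gruppe
einen Lie-Ring mit der Charakteristik $p$ zuzuordnen}, Abh. Math. Sem. Univ.
Hamburg 13 (1939), 200--207.

\end{thebibliography}

\end{document}
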